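\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={390pt,615pt},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Type IV superorthogonality via random phases]{Type IV superorthogonality via random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gressman, Pierce, Roos and Yung that Type IV superorthogonality implies a square function estimate on $L^p$ for even $p$. Multiplying the functions by biased random phases removes all terms with a repeated index at once, so no inclusion--exclusion is needed.
\end{abstract}

\maketitle

\section{Statement of the results}

\subsection{Square function estimate}
Fix a measure space $(X,d\mu)$, a countable set $J$, and measurable functions $f_j\colon X\to\C$ for $j\in J$. We denote the associated square function by
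\[ S=\Big(\sum_{j\in J}|f_j|^2\Big)^{1/2}. \]
The purpose of this note is to give a short, self-contained proof of the main theorem of Gressman, Pierce, Roos and Yung \cite[Thm.~1]{GPRY24}, in the following form.

\begin{thm}\label{thm_main}
Let $r$ be a positive integer. Assume that $S\in L^{2r}$ and that
\begin{equation}\label{vanish}
\int_X f_{j_1}\cdots f_{j_r}\overline{f_{j_{r+1}}\cdots f_{j_{2r}}}\,d\mu=0
\end{equation}
for all pairwise distinct $j_1,\dots,j_{2r}\in J$. Then $\sum_{j\in J}f_j$ is unconditionally convergent in $L^{2r}$, and
\begin{equation}\label{square}
\Big\|\sum_{j\in J}f_j\Big\|_{L^{2r}}\le C_r\|S\|_{L^{2r}},
\end{equation}
where $C_1=1$ and $C_r=\frac45(2r)^{3/2}$ for $r\ge2$.
\end{thm}

For every $r\geq 2$ this constant is smaller than the constant $2^{1/2}((2r)!-1)^{1/2}$ of \cite{GPRY24}. Indeed, at $r=2$ their squares are $40.96$ and $46$, and passing from $r$ to $r+1$ multiplies the first square by less than $4$ and the second by more than $30$.

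We deduce the theorem from a consequence of H\"older's inequality. It is the observation behind M.~Riesz's proof of the conjugate function theorem for even exponents \cite{Rie28}, adapted to complex-valued functions.

\begin{prop}\label{prop_Riesz}
Let $p=2r$, and let $U,V\in L^p(d\nu)$ be complex-valued functions on any measure space. If
\[ \int (U+iV)^r(\overline U+i\overline V)^r\,d\nu=0, \]
then $\|U\|_{L^p(d\nu)}\le\frac45\,p\,\|V\|_{L^p(d\nu)}$.
\end{prop}

Note that the second factor is $\overline U+i\overline V$, and not the conjugate of $U+iV$.

\subsection{Superorthogonality}
Condition \eqref{vanish} is called Type IV superorthogonality in \cite{GPRY24}, where it extends the hierarchy of types set up by Pierce \cite{Pie21}. It had appeared earlier, under the name $p$-orthogonality, in work of Pisier \cite[Thm.~2.1]{Pis00}. He obtained \eqref{square} with $C_r=4r$, together with a noncommutative analogue, and he notes that the basic idea of his proof occurs in work of Serfling \cite[Rem.~2.4]{Pis00}.

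The proofs known to us all compare $|\sum_j f_j|^{2r}$ with the sum over distinct indices, and their main task is to account for the ways in which indices can coincide. Pisier uses M\"obius inversion on the lattice of set partitions, and Sch\"utzenberger's formula for its M\"obius function. In \cite{GPRY24} the comparison is a pointwise inequality for $k$ different sequences, proved by induction on $k$. Zhang \cite{Zha23} proves a tensor identity indexed by partitions, which also yields vector-valued and converse inequalities. Pang \cite{Pan23} shortens the proof of that identity and computes its coefficients, obtaining $C_r<4r$.

\subsection{Random phases}
The proof below dispenses with this comparison. We multiply each $f_j$ by an independent copy of a random variable with mean $1$ whose higher moments all vanish. The expectation then kills every term with a repeated index, and \eqref{vanish} kills every other term. The resulting identity is exactly the hypothesis of Proposition~\ref{prop_Riesz}. There is no induction and no sum over set partitions.

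The ingredients are classical. The joint law of our phases is a Riesz product \cite{Rie18}. Multipliers with mean $1$ and vanishing higher moments were used by Ortega-Cerd\`a, Ouna\"{\i}es and Seip \cite[\S3]{OOS09} to extract the square-free part of a polynomial. The moment bound \eqref{Khintchine} is the usual proof of Khintchine's inequality for even exponents. Our contribution is to observe that together they prove Theorem~\ref{thm_main}.

\section{Proof of Proposition \ref{prop_Riesz}}
Let $u$ and $v$ be the $L^p$ norms of $U$ and $V$; we may assume $u>0$. Write
\[ \int (U+zV)^r(\overline U+z\overline V)^r\,d\nu=\sum_{k=0}^p c_kz^k . \]
For real $z$ the left-hand side is $\int|U+zV|^p\,d\nu$, so the $c_k$ are real and $c_0=u^p$. By H\"older's inequality, $|c_k|\le\binom pk u^{p-k}v^k\le u^p(pv/u)^k/k!$. The polynomial vanishes at $z=i$, and taking real parts gives
\[ u^p=c_2-c_4+c_6-\cdots\le u^p\big(\cosh(pv/u)-1\big). \]
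Since $\cosh(5/4)<2$, this forces $pv/u>5/4$. \qed

\section{Proof of Theorem \ref{thm_main}}
Suppose first that $J$ is finite, and put $F=\sum_jf_j$. The case $r=1$ is Pythagoras' theorem, so let $r\ge2$. Discarding the set where $S=0$, we may assume that $\mu$ is $\sigma$-finite.

Let $\theta_j$, $j\in J$, be independent random variables with density $(1+\cos\theta)/2\pi$ on $[-\pi,\pi]$. Then
\begin{equation}\label{moments}
\E\,e^{i\theta_j}=\tfrac12,\qquad \E\,e^{ik\theta_j}=0\quad(k=2,3,\dots).
\end{equation}
Set
\[ U=2\sum_j f_j\cos\theta_j,\qquad V=2\sum_jf_j\sin\theta_j, \]
so that $U+iV=2\sum_je^{i\theta_j}f_j$ and $\overline U+i\overline V=2\sum_je^{i\theta_j}\overline{f_j}$. Multiplying out,
\begin{multline}\label{identity}
\E\int_X(U+iV)^r(\overline U+i\overline V)^r\,d\mu\\
=4^r\sum_{j_1,\dots,j_{2r}}\E\big[e^{i(\theta_{j_1}+\dots+\theta_{j_{2r}})}\big]\int_X f_{j_1}\cdots f_{j_r}\overline{f_{j_{r+1}}\cdots f_{j_{2r}}}\,d\mu=0.
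\end{multline}
Indeed, if an index is repeated then the expectation vanishes, by independence and \eqref{moments}; otherwise the integral vanishes, by \eqref{vanish}. So Proposition~\ref{prop_Riesz} applies to $U$ and $V$, with $\nu$ the product of $\mu$ and the law of the $\theta_j$.

It remains to compare $U$ with $F$ and $V$ with $S$, at each point of $X$. Since $\E U=F$, Jensen's inequality gives $|F|^{2r}\le\E|U|^{2r}$. The odd moments of $\sin\theta_j$ vanish, and $\E(2\sin\theta_j)^{2m}=\binom{2m}{m}$, since the term $\cos\theta$ in the density contributes nothing. Expanding $V^r\overline V{}^r$ and using the multinomial theorem, we get
\begin{equation}\label{Khintchine}
\E|V|^{2r}\le(2r)!\sum_{\sum_j m_j=r}\ \prod_j\frac{|f_j|^{2m_j}}{(m_j!)^2}\le\frac{(2r)!}{r!}S^{2r}\le(2r)^rS^{2r}.
\end{equation}
Altogether,
\[ \|F\|_{L^{2r}(d\mu)}\le\|U\|_{L^{2r}(d\nu)}\le\tfrac45(2r)\|V\|_{L^{2r}(d\nu)}\le\tfrac45(2r)^{3/2}\|S\|_{L^{2r}(d\mu)}, \]
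which is \eqref{square}.

Now let $J$ be infinite, and $r\geq1$. Given $\ep>0$, dominated convergence provides a finite set $J_0$ with $\|(\sum_{j\notin J_0}|f_j|^2)^{1/2}\|_{L^{2r}}\le\ep$. By the finite case, $\|\sum_{j\in I}f_j\|_{L^{2r}}\le C_r\ep$ for every finite $I\subset J\setminus J_0$. This is the Cauchy criterion for unconditional convergence, and \eqref{square} passes from the finite partial sums to their limit. \qed

\section{Further directions}
The proof of Theorem~\ref{thm_main} is complete, and we close with two remarks on the method.

The best constant in \eqref{square} has order $r$; see \cite{Pis00,Pan23}. We arranged the argument so that the constant is small already for $r=2$, at the cost of a factor $r^{1/2}$ for large $r$. The identity \eqref{identity} also gives the optimal order. Let $J$ be finite and $p=2r$, and write $U+iV=F+G$ and $\overline U+i\overline V=\overline F+G'$. Then $G$ and $G'$ are sums with the independent mean-zero coefficients $2e^{i\theta_j}-1$, which range over a set of diameter $4$. Khintchine's inequality states that $\E|\sum_j\pm a_j|^k\le(k\sum_j|a_j|^2)^{k/2}$ for independent random signs, complex $a_j$ and $k\ge1$. After symmetrization it bounds both $\E|G|^k$ and $\E|G'|^k$ by $(4\sqrt k\,S)^k$. Expanding \eqref{identity} around $F\neq0$, and using H\"older's inequality and $\binom pk\le(ep/k)^k$, we find
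\[ \|F\|_{L^p}^p\le\sum_{k=1}^p\binom pk(4\sqrt k)^k\|S\|_{L^p}^k\|F\|_{L^p}^{p-k}
\le\|F\|_{L^p}^p\sum_{k=1}^p\Big(\frac{4ep\|S\|_{L^p}}{\|F\|_{L^p}}\Big)^k. \]
Hence the last ratio is at least $1/2$, and \eqref{square} also holds with $C_r=16er$.

The proof applies as well to functions with values in a complex Hilbert space, if the integrand in \eqref{vanish} is read as $\langle f_{j_1},f_{j_{r+1}}\rangle\cdots\langle f_{j_r},f_{j_{2r}}\rangle$. One replaces $(U+zV)(\overline U+z\overline V)$ by $\langle U+zV,U+\overline zV\rangle$ throughout, and bounds inner products by Cauchy--Schwarz. This recovers the Hilbert space form of Zhang's direct inequality \cite{Zha23}, with the constant of Theorem~\ref{thm_main}. Can the converse inequalities of \cite{Pis00,Zha23} be read off from \eqref{identity} as quickly?

\end{document}
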